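\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\kS}{\mathfrak{S}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dtv}{\mathrm{d_{TV}}}
\newcommand{\Dist}{\mathsf{D}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\oo}{\mathsf{o}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}

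\title{\bf The sharp range of universality for random surfaces\\ in unconstrained genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Glue polygons of total perimeter $2n$ along a uniform pairing of their sides. Budzinski, Curien \& Petri conjectured that, up to a parity constraint, the resulting graph is close in total variation to the graph of a uniform map, provided there are $o(\sqrt n)$ monogons and $o(n)$ bigons. We show that this is false as stated, and that the conclusion holds if and only if there are $o(\sqrt{n/\log n})$ monogons and $o(n/\log n)$ bigons. In particular it holds whenever all perimeters are at least $3$. More precisely, we find the first-order asymptotics of the total variation distance for all configurations of polygons. The transition has a Gaussian profile, and for triangulations the distance is equivalent to $\sqrt{\log^3 n/(24\pi n)}$. We also prove two corrected forms of the conjecture under its original hypothesis.
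\end{abstract}

\section{Introduction}

\subsection{Polygon gluings and the universality conjecture}

A \emph{configuration} $\cP$ is a finite family of oriented polygons of total perimeter $2n$. We write $\#\cP$ for the number of polygons, $m_j$ for the number of $j$-gons, and $L=m_1$, $B=m_2$. A uniform pairing of the sides produces an oriented surface, whose vertices and edges form a multigraph $\mathbf G_\cP$, considered up to isomorphism. For triangles this is the model of Brooks \& Makover \cite{BM} and Pippenger \& Schleich \cite{PS}. By Euler's formula, the number of vertices has the parity $\epsilon$ of $n+\#\cP$.

Let $\GG_n$ be the graph of a uniform labeled map with $n$ edges and arbitrary genus. A superscript $\epsilon$ on a random graph means that it is conditioned to have a number of vertices of parity $\epsilon$. We study
\[
\Dist(\cP)=\dtv\big(\mathbf G_\cP,\GG_n^{\epsilon}\big).
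\]
We keep disconnected gluings as they are. Sending them to a cemetery point, as in \cite{BCP}, does not change $\Dist(\cP)$, because $\GG_n$ is connected. Following \cite{BCP}, a sequence $(\cP_n)$, where $\cP_n$ has total perimeter $2n$, is \emph{good} if $L=o(\sqrt n)$ and $B=o(n)$.

\begin{conjecture}[Budzinski, Curien \& Petri \cite{BCP}]
Every good sequence satisfies $\Dist(\cP_n)\to0$.
\end{conjecture}

Earlier results describe particular features of the graph. Gamburd \cite{Gam} for equal perimeters, and Chmutov \& Pittel \cite{CP} whenever $L=B=0$, proved that the permutation encoding the vertices is almost uniform on a coset of the alternating group. Teyssier \& Th\'evenin \cite{TT} showed that for $L=0$ this holds exactly when $B=o(n)$. These theorems give the degree sequence, but not the way the vertices are joined. For good sequences, \cite[Theorems 3 and 4]{BCP} give the law of the number of vertices, and the numbers of edges between the vertices of largest degree up to errors $o(n)$. To our knowledge, the conjecture was open even for triangulations.

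\subsection{The distance to a uniform map}

Put $s=s_n=\frac{\log n}{2n}$ and define $\theta=\theta(\cP)>0$ by
\begin{equation}\label{eq:theta}
\theta^2=\sum_{j=1}^4 a_j\Big(m_j-\frac1j\Big)^2s^j,\qquad (a_1,a_2,a_3,a_4)=\Big(1,\,2,\,\frac32,\,\frac43\Big).
\end{equation}
We always have $\theta\geq s/\sqrt2$, and $\theta\geq\sqrt s$ if $L\neq1$. Let $\cN,\cN'$ be independent standard Gaussian variables, with distribution function $\Phi$.

\begin{theorem}[Asymptotics of the distance]\label{thm:main}
Let $(\cP_n)$ be any sequence of configurations of total perimeters $2n$, and let $\theta_n=\theta(\cP_n)$. If $\theta_n/s_n\to\infty$, which is automatic when $L\ne1$, then
\[
\Dist(\cP_n)\sim 2\Phi(\theta_n/2)-1 .
\]
If $\theta_n=O(s_n)$, then $\Dist(\cP_n)\sim\frac12\EE\big|\theta_n\cN-\frac{s_n}2(\cN'^2-1)\big|$.
\end{theorem}

Every sequence has a subsequence of one of these two kinds. Hence $\Dist(\cP)$ is of order $\min(1,\theta)$ for large $n$, uniformly in $\cP$. The terms $j=3,4$ of \eqref{eq:theta} always tend to $0$, so we obtain the exact range of validity of the conjecture.

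\begin{corollary}[Threshold for universality]\label{cor:threshold}
We have $\Dist(\cP_n)\to0$ if and only if
\[
L=o\big(\sqrt{n/\log n}\,\big)\qquad\text{and}\qquad B=o(n/\log n).
\]
\end{corollary}

For instance, one large polygon together with $\lfloor n/\sqrt{\log n}\rfloor$ bigons, or with $\lfloor\sqrt n/\log^{1/4}n\rfloor$ monogons, gives a good sequence for which $\Dist(\cP_n)\to1$. On the other hand,
\[
\Dist(\cP_n)\sim\sqrt{\frac{\log^3n}{24\pi n}}\ \text{ for triangulations},\qquad
\Dist(\cP_n)\sim\sqrt{\frac{\log n}{4\pi n}}\ \text{ if all perimeters are at least }4.
\]

The logarithms have a simple origin. About $\frac12\log n$ vertices carry many loops, and the monogons shift each of these loop counts by $L/\sqrt n$ standard deviations. About $\frac14\log^2n$ pairs of vertices are joined by many edges, and the bigons multiply the variance of each of these counts by about $1+2B/n$. For a good sequence no single count reveals the perturbation, but all of them together may.

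\subsection{Universality for all good sequences}

The conjecture can also be repaired by changing the reference graph. Let $X=(X_1>X_2>\cdots)$ have the Poisson--Dirichlet law $\mathsf{PD}(1)$, and view it as a probability measure on $\{1,2,\dots\}$. Given $X$, draw $L$ loops and $n-L-B$ further edges, where the base points of the loops and the endpoints of the other edges are all independent with law $X$. Then, $B$ times in succession, pick a uniform edge of the current graph and add a parallel copy of it. Erasing the isolated vertices and the labels gives a graph $\HH_{n,L,B}$. The graph $\HH_n:=\HH_{n,0,0}$ is a rank one edge exchangeable multigraph \cite{Jan18}.

The cycles of a uniform permutation of $[M]=\{1,\dots,M\}$ form a partition with the same law as the one generated by $M$ independent samples from $X$, see \cite{Pit}. So each parity of the number of vertices has probability $1/2$ in $\HH_{n,L,B}$, provided $2n-L-2B\geq2$. Moreover, \cite[Theorem 1]{BCP} says that a uniform map is within total variation distance $O(1/n)$ of the gluing of the cycles of a uniform permutation. Therefore
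\begin{equation}\label{eq:GH}
\dtv(\GG_n^\epsilon,\HH_n^\epsilon)=O(1/n).
\end{equation}

\begin{theorem}[Only $n$, $L$, $B$ and the parity matter]\label{thm:univ}
Fix $A\geq1$ and assume that
\begin{equation}\label{eq:range}
L\leq A\sqrt n,\qquad B\leq(1-1/A)n.
\end{equation}
Let $\cA$ be the event that each component of the surface contains a polygon of perimeter at least $3$. Then $\PP(\cA^c)\leq A(L^2+B)/n$. For $n\geq n_0(A)$ and an absolute constant $C$,
\[
\dtv\big(\mathbf G_\cP\text{ conditioned on }\cA,\ \HH^\epsilon_{n,L,B}\big)\leq\frac{\log^Cn}{\sqrt n}.
\]
In particular, $\dtv(\mathbf G_{\cP_n},\HH^\epsilon_{n,L,B})\to0$ for every good sequence.
\end{theorem}

Write $\mathsf{Simp}(G)$ for the graph obtained from $G$ by erasing loops and merging parallel edges.

\begin{corollary}[The conjecture holds for the simple graph]\label{cor:simple}
For every good sequence, $\dtv\big(\mathsf{Simp}(\mathbf G_{\cP_n}),\mathsf{Simp}(\GG_n^\epsilon)\big)\to0$.
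\end{corollary}

\subsection{Organization and techniques}

In Section \ref{sec:fourier} we expand the density of the graph in characters of the symmetric group and prove Theorem \ref{thm:univ}. The use of characters in this model comes from \cite{Gam}, and that of the Larsen--Shalev bound from \cite{CP}. Those papers estimate an $L^2$ norm after averaging over the pairing. We have to retain the pairing, and our main new tool is a pair of $L^1$ bounds on the Fourier coefficients given the graph.

Section \ref{sec:PD} identifies the first coefficients with signed cycle counts in $\HH_n$. Section \ref{sec:proof} proves Theorem \ref{thm:main} and Corollary \ref{cor:simple}. Identifying a likelihood ratio from cycle counts and a second moment is the idea of small subgraph conditioning \cite{Jan95}; see \cite{Ban} for a version with signed cycles.

Throughout, $(x)_j=x(x-1)\cdots(x-j+1)$, constants $C$ may change from line to line, and ``whp'' means with probability tending to $1$.

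\section{Fourier expansion of the graph}\label{sec:fourier}

\subsection{Gluings with unpaired sides}

To treat monogons, we allow the pairing to have fixed points. Let $M$ be large, and let $\alpha$ be a uniform involution of $[M]$ with $l\leq\sqrt M\log M$ fixed points. Let $\phi\in\kS_M$ be independent of $\alpha$. Put $\sigma=\phi\alpha$, and let $\pi$ be the partition of $[M]$ into the $k$ cycles of $\sigma$. The pair $(\pi,\alpha)$ defines a graph $G$. Its vertices are the blocks of $\pi$, and it has an edge for each $2$-cycle of $\alpha$ and a loop for each fixed point.

The symbols $\PP,\EE$ refer to the case where $\phi$ is uniform. Then $\sigma$ is uniform and independent of $\alpha$. Since $\EE[2^k]=M+1$, the event $\cK=\{k\leq10\log M\}$ satisfies $\PP(\cK^c)=O(M^{-5})$.

Let $V_\lambda$, for $\lambda\vdash M$, be the irreducible real orthogonal representations of $\kS_M$, with characters $\chi^\lambda$ and dimensions $f^\lambda$. Suppose that $\phi$ is instead uniform in the conjugacy class $\mu\vdash M$. By orthogonality of characters, the law of $(\pi,\alpha)$ then has density
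\begin{equation}\label{eq:density}
R_\mu=\sum_{\lambda\vdash M}\chi^\lambda(\mu)h_\lambda,\qquad h_\lambda=\EE[\chi^\lambda(\phi)\mid\pi,\alpha],
\end{equation}
with respect to its law under $\PP$. It is carried by the event $\cE=\{k\equiv\#\mu+\frac{M-l}2 \bmod 2\}$.

Let $\rho\vdash r$ and fix $\tau\in\kS_r$ of type $\rho$, with centralizer of size $z_\rho$. Let $N_\rho(\phi)$ be the number of injective tuples $x\in[M]^r$ such that $\phi(x_i)=x_{\tau(i)}$ for all $i$. Put
\[
\psi_\rho=\sum_{\rho'\subset\rho}(-1)^{\#\rho-\#\rho'}N_{\rho'},\qquad g_\rho=\EE[\psi_\rho(\phi)\mid\pi,\alpha],
\]
where the sum runs over the $2^{\#\rho}$ subfamilies of parts. Writing $m_j$ for the number of $j$-cycles,
\begin{equation}\label{eq:psi}
\psi_{(j)}=jm_j-1,\qquad\psi_{(1,1)}=m_1^2-3m_1+1,\qquad|\psi_\rho|\leq\prod_i(\rho_im_{\rho_i}+1).
\end{equation}
The classical formula for character polynomials (see the examples of \cite[Section I.7]{Mac}) reads
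\begin{equation}\label{eq:frob}
\psi_\rho=\sum_{\nu\vdash r}\chi^\nu(\rho)\,\chi^{(M-r,\nu)}\qquad(M\geq2r).
\end{equation}
Finally, set $\eta=\log^{26}M/\sqrt M$ and $r_0=\lfloor\log^4M\rfloor$.

\begin{proposition}[Truncated expansion]\label{prop:fourier}
Uniformly in $l\leq\sqrt M\log M$ and in $\mu$ with $m_1\leq M^{0.01}$ and $m_2\leq M^{0.51}$,
\[
\EE\bigg[\ind_\cK\Big|R_\mu-2\cdot\ind_\cE\sum_{|\rho|<40}\frac{\psi_\rho(\mu)}{z_\rho}g_\rho\Big|\bigg]=O(M^{-2}).
\]
Moreover, $\EE[\ind_\cK|g_\rho|]=O(\eta^{|\rho|})$ for $|\rho|<40$.
\end{proposition}

The proof rests on two lemmas, both valid for $M$ large.

\begin{lemma}[Long first row]\label{lem:low}
If $\lambda_1=M-r$ with $1\leq r\leq r_0$, then $\EE[|h_\lambda|\mid\pi]\leq\eta^r$ on $\cK$.
\end{lemma}

\begin{lemma}[All diagrams]\label{lem:high}
For every $\lambda$, we have $\EE[|h_\lambda|\mid\pi]\leq e^{C\log^3M}(f^\lambda)^{-0.49}$ on $\cK$.
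\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:fourier} given Lemmas \ref{lem:low} and \ref{lem:high}]
We use two published results. Liebeck \& Shalev \cite{LiS} proved that $\sum_{\lambda\vdash M}(f^\lambda)^{-t}=O(1)$ for each fixed $t>0$. Larsen \& Shalev \cite[Theorem 1.1]{LaS} proved that, uniformly in $\lambda$ and $\mu$,
\[
|\chi^\lambda(\mu)|\leq(f^\lambda)^{\sum_ie_i/i+o(1)},\qquad\text{where }M^{e_1+\dots+e_i}=\max\Big(1,\sum_{j\leq i}jm_j\Big).
\]
Since $\sum e_i/i\leq\frac13+\frac12e_1+\frac16(e_1+e_2)$, our assumptions give $|\chi^\lambda(\mu)|\leq(f^\lambda)^{0.43}$.

Suppose first that the first row and the first column of $\lambda$ are both shorter than $M-r_0$. One of them has length at least $\sqrt M\geq2r_0$. So $\lambda$ or its transpose contains a diagram $(2r_0,\nu)$ with $\nu\vdash r_0$, and counting standard tableaux gives $f^\lambda\geq\binom{2r_0}{r_0}\geq2^{r_0}$. By Lemma \ref{lem:high}, the contribution of these $\lambda$ to \eqref{eq:density} has $L^1$ norm on $\cK$ at most
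\[
e^{C\log^3M}\,2^{-0.03r_0}\sum_\lambda(f^\lambda)^{-0.03}=O(M^{-2}).
\]

The other diagrams come in transposed pairs. The two terms of a pair are equal on $\cE$ and opposite on $\cE^c$. If $\lambda_1=M-r$, then $f^\lambda\leq M^r$. By Lemma \ref{lem:low}, the range $40\leq r\leq r_0$ thus contributes at most $2\sum_{r\geq40}(2M^{0.43}\eta)^r=O(M^{-2})$. For $r<40$, formula \eqref{eq:frob} and orthogonality in $\kS_r$ give
\[
\sum_{\lambda_1=M-r}\chi^\lambda(\mu)h_\lambda=\sum_{\rho\vdash r}\frac{\psi_\rho(\mu)}{z_\rho}g_\rho .
\]
The bound on $g_\rho$ follows from \eqref{eq:frob} and Lemma \ref{lem:low}.
\end{proof}

\subsection{Bounding the coefficients}

Fix $\pi$ with $k\leq10\log M$ blocks. Let $T_\pi$ be the conditional mean of $\sigma$ given $\pi$, acting on $V_\lambda$. It is a symmetric operator, and $h_\lambda=\tr(T_\pi\alpha)$.

\begin{proof}[Proof of Lemma \ref{lem:low}]
By the branching rule, $V_\lambda$ occurs in the permutation representation on injective $r$-tuples, but not in the one on $(r-1)$-tuples. We may therefore view its elements as functions on $[M]^r$ that vanish on non-injective tuples and sum to zero in each coordinate. Call such functions \emph{harmonic}.

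\textsc{Trace norm.} Let $H$ be the Young subgroup preserving each block of $\pi$. The operator $T_\pi$ is the average over a conjugacy class of $H$, made of one long cycle per block. Irreducible characters take values in $\{0,\pm1\}$ on this class. So the trace norm of $T_\pi$ is at most the number of irreducible $H$-constituents of $V_\lambda$, counted with multiplicity. This is at most the dimension of the commutant of $H$ on injective $r$-tuples, which is the number of $H$-orbits on pairs of such tuples. That number is at most $(k+2r)^{2r}$. After diagonalizing $T_\pi$, it is thus enough to prove that every harmonic unit vector $u$ satisfies
\begin{equation}\label{eq:coef}
\EE\Big|\sum_xu(x)u(\alpha x)\Big|\leq\Big(\frac{Cr^4\log M}{\sqrt M}\Big)^r.
\end{equation}

\textsc{Entries paired inside the tuple.} Classify $x$ by the set $I$ of indices $i$ such that $\alpha x_i$ is an entry of $x$, and by the involution $\beta$ of $I$ given by $\alpha x_i=x_{\beta(i)}$. There are at most $(r+1)^r$ classes. Fix one, write $x=(w,y)$ with $w=(x_i)_{i\in I}$, and put $w^\beta=(x_{\beta(i)})_{i\in I}$ and $b=r-|I|$. Revealing $\alpha$ one point at a time gives
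\[
\PP(\alpha w=w^\beta)\leq(2\log M/\sqrt M)^{r-b}.
\]
Given this event, $\alpha$ is a uniform involution of the remaining points, with a prescribed number of fixed points. The slices $u_1=u(w,\cdot)$ and $u_2=u(w^\beta,\cdot)$ are harmonic on these points. The sum over $y$ equals
\[
\Sigma=\sum_{y,z}u_1(y)u_2(z)\ind_{\alpha y=z},
\]
where the $2b$ entries of $y$ and $z$ are distinct. We claim that, conditionally,
\begin{equation}\label{eq:Sigma}
\EE[\Sigma^2]\leq(2b+1)^b\,(4b)!\,(2/M)^b\,\|u_1\|^2\|u_2\|^2 .
\end{equation}
Since $\sum_w\|u(w,\cdot)\|\,\|u(w^\beta,\cdot)\|\leq1$, this implies \eqref{eq:coef}.

\textsc{Proof of \eqref{eq:Sigma}.} Expand the square as a sum over $y,z,y',z'$. In a nonzero term, each pair $\{y'_j,z'_j\}$ either equals some $\{y_i,z_i\}$ or is disjoint from all of them. This leaves at most $(2b+1)^b$ patterns. Within a pattern, $\PP(\alpha y=z,\alpha y'=z')$ is a constant bounded by $(2/M)^b$. It multiplies the sum of $u_1(y)u_2(z)u_1(y')u_2(z')$ over distinct values of at most $4b$ variables.

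By M\"obius inversion on set partitions, this sum is a combination of unrestricted sums in which some variables are identified, with total absolute weight at most $(4b)!$. By harmonicity, an unrestricted sum vanishes if some variable occurs only once, or occurs twice in one factor. Otherwise each variable occurs in at least two factors. We then sum the variables one at a time, using $\sum_t\prod_{i\in J}|v_i(t)|\leq\prod_{i\in J}\|v_i\|_2$ for $|J|\geq2$. This bounds the sum by $\|u_1\|^2\|u_2\|^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:high}]
\textsc{Reduction to projections.} For $\sigma\in\kS_d$, differentiating the characteristic polynomial of its permutation matrix at $1$ gives
\[
d\cdot\ind_{\sigma\text{ is a $d$-cycle}}=\sum_{S\subset[d]:\ \sigma S=S}(-1)^{|S|}(d-|S|)\operatorname{sgn}(\sigma|_S).
\]
Apply this in every block of $\pi$. It expresses $T_\pi$ as a linear combination, of total absolute weight at most $M^{2k}$, of orthogonal projections
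\[
P=\frac1{|H|}\sum_{h\in H}\varepsilon(h)h .
\]
Here $H$ is a Young subgroup with $q\leq2k$ blocks, and $\varepsilon$ is a character of $H$ with values $\pm1$. It suffices to bound $\EE|\tr(P\alpha)|$ for one such $P$.

\textsc{Double cosets.} Let $d_1,\dots,d_q$ be the sizes of the blocks. The double coset $HgH$ is described by the table $a=(a_{ij})$, where $a_{ij}$ counts the points of block $i$ that $g$ sends to block $j$. There are at most $(M+1)^{q^2}$ tables, and the uniform measure of the double coset is
\[
w(a)=\frac{\prod_id_i!^2}{M!\prod_{i,j}a_{ij}!}.
\]
The rank of $P$ is the multiplicity of $V_\lambda$ in $\operatorname{Ind}_H^{\kS_M}\varepsilon$. By Mackey's formula, it is at most the number of tables. The function $|\tr(Pg)|$ is constant on double cosets and bounded by $\rk P$. By Schur orthogonality, its mean square over $\kS_M$ is $\rk P/f^\lambda$. Hence, if $g$ has table $a$,
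\begin{equation}\label{eq:coset}
|\tr(Pg)|\leq\rk P\cdot\min\big(1,(f^\lambda w(a))^{-1/2}\big)\leq(M+1)^{q^2}(f^\lambda w(a))^{-0.49}.
\end{equation}

\textsc{The table of an involution.} We show that $\alpha$ has table $a$ with probability $p(a)$ at most about $\sqrt{w(a)}$. Let $I(d,j)=\binom dj(d-j-1)!!$ be the number of involutions of $[d]$ with $j$ fixed points, with $I(d,j)=0$ if $d-j$ is odd or negative. For symmetric $a$, direct counting gives
\[
p(a)=\sqrt{w(a)}\,\frac{\sqrt{M!}}{I(M,l)}\sum_{l_1+\dots+l_q=l}\ \prod_i\frac{I(a_{ii},l_i)}{\sqrt{a_{ii}!}}.
\]
For even $b$ we have $\frac1{b+1}\leq\frac{(b-1)!!^2}{b!}\leq1$. It follows that
\[
\frac{I(d,j)}{\sqrt{d!}}\leq\frac{d^{j/2}}{j!}\qquad\text{and}\qquad\frac{I(M,l)}{\sqrt{M!}}\geq\frac{(M-l)^{l/2}}{l!\sqrt{M+1}}.
\]
The multinomial theorem then yields
\[
p(a)\leq\sqrt{(M+1)w(a)}\;e^{l^2/M}\Big(\sum_i\sqrt{a_{ii}/M}\Big)^l.
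\]
Put $x_i=d_i/M$ and $\delta^2=\sum_{i,j}(\sqrt{a_{ij}/M}-\sqrt{x_ix_j})^2$. By Cauchy--Schwarz, $\sum_i\sqrt{a_{ii}/M}\leq1+\sqrt q\,\delta$. The relative entropy of $(a_{ij}/M)$ with respect to $(x_ix_j)$ is at least $\delta^2$. So the entropy bounds for multinomial coefficients give $w(a)\leq(M+1)^{2q}e^{-M\delta^2}$. Consequently,
\[
p(a)w(a)^{-0.49}\leq(M+1)^{2q}\exp\Big(\frac{l^2}M+l\sqrt q\,\delta-\frac{M\delta^2}{100}\Big)\leq(M+1)^{2q}e^{26ql^2/M}.
\]
Combine this with \eqref{eq:coset} and sum over $a$. As $q\leq20\log M$ and $l^2\leq M\log^2M$, the lemma follows.
\end{proof}

\subsection{Removing monogons and bigons}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
The two sides of a given bigon are paired together with probability $1/(2n-1)$, and then $\cA$ fails. Otherwise, remove the bigon and pair its two partners with each other. This produces a uniform gluing of the other polygons with a uniform marked edge. The original graph is recovered by doubling that edge, and $\cA$ holds for the old gluing if and only if it holds for the new one.

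Remove all the bigons in this way. Then $\cA$ becomes the event that no two monogons are paired. A union bound gives $\PP(\cA^c)\leq(B+L^2)/(n-B)$.

Let $\mu$ list the perimeters that are at least $3$, and let $M=2n-L-2B$ be their sum. Given $\cA$, declare that a side paired with a monogon is a fixed point. This yields a uniform involution $\alpha$ of $[M]$ with $l=L$ fixed points. Suppose that the side $x$ is paired with the monogon $y$. The vertex permutation maps $x\mapsto y\mapsto\phi(x)$, so the edge $\{x,y\}$ is a loop, and erasing $y$ leaves $x\mapsto\phi\alpha(x)$. Hence, before the $B$ doublings, our graph is the graph $G$ of this section with $\phi$ of type $\mu$.

Under $\PP$, the graph $G$ has the law of $\HH_{n-B,L,0}$, and $\cE$ is the event that $k$ has parity $\epsilon$. Doubling edges is a Markov kernel that preserves $k$. So the distance to be bounded is at most $\EE[(2\cdot\ind_\cE-R_\mu)_+]$. Since $\mu$ has no part equal to $1$ or $2$, we have $(jm_j(\mu)+1)\eta^j\leq2M\eta^3$ for all $j\geq1$. By \eqref{eq:psi} and Proposition \ref{prop:fourier}, the distance is $O(M\eta^3)$. This is enough, because $n/A\leq M\leq2n$ for large $n$.
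\end{proof}

\section{Signed cycles in the Poisson--Dirichlet multigraph}\label{sec:PD}

In this section we keep $X$ and the vertex labels in the construction of $\HH_{n,L,B}$, and we write $G$ for the unlabeled graph. Put $\kappa=\log n$ and $\omega=\kappa^{100}$. We use two standard facts \cite[Chapter 9]{Kin}. First, $\log X_u\sim-u$ almost surely as $u\to\infty$. Second, for $\varphi\geq0$,
\begin{equation}\label{eq:PD}
\EE\sum_{u_1,\dots,u_j\text{ distinct}}\varphi(X_{u_1},\dots,X_{u_j})\leq\int_{[0,1]^j}\varphi(x)\prod_i\frac{dx_i}{x_i}.
\end{equation}
In particular, $\EE(\sum_u\varphi(X_u))^j\leq C_j(1+\int_0^1\varphi(x)\frac{dx}x)^j$ when $0\leq\varphi\leq1$. The expectations over $X$ below are all evaluated with these bounds.

A \emph{cell} is an unordered pair $e=uv$ of labels, where $u=v$ is allowed. An ordinary edge falls in $e$ with probability $p_e$, where $p_{uu}=X_u^2$ and $p_{uv}=2X_uX_v$ for $u\neq v$. Each of the $L$ planted loops falls in $e$ with probability $q_e$, where $q_{uu}=X_u$ and $q_{uv}=0$ for $u\neq v$. We call the cell $uv$
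\begin{itemize}
\item \emph{visible} if $nX_uX_v\geq1/\omega$;
\item \emph{regular} if $nX_uX_v\geq\omega$ and $X_u,X_v\leq1/\omega$.
\end{itemize}

\subsection{Four Gaussian statistics}

Let $A_e$ be the number of edges in the cell $e$, and let $W_e=(A_e-np_e)/\sqrt{np_e}$. Using regular cells only, define
\begin{align*}
Z_1&=\sqrt{2/\kappa}\,\sum_uW_{uu},&Z_2&=\sqrt{2/\kappa^2}\,\sum_{u<v}(W_{uv}^2-1),\\
Z_3&=\sqrt{24/\kappa^3}\sum_{3\text{-cycles }c}\ \prod_{e\in c}W_e,&Z_4&=\sqrt{48/\kappa^4}\sum_{4\text{-cycles }c}\ \prod_{e\in c}W_e .
\end{align*}
The cycles are unrooted and unoriented, and have distinct vertices. The polytope $\{x\in[0,1]^{\mathbb Z/j\mathbb Z}:x_i+x_{i+1}\leq1\text{ for all }i\}$ has volume $\frac12,\frac12,\frac14,\frac16$ for $j=1,2,3,4$. Since $\log X_u\sim-u$, the numbers of terms in the four sums are almost surely equivalent to
\begin{equation}\label{eq:counts}
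\kappa/2,\qquad\kappa^2/4,\qquad\kappa^3/24,\qquad\kappa^4/48 .
\end{equation}
The same holds with visible cells in place of regular ones.

\begin{lemma}\label{lem:gauss}
Consider $\HH_{n,L,B}$ under the assumption \eqref{eq:range}.
\begin{enumerate}
\item[(i)] There are functions $\widehat Z_j$ of $G$, not depending on $L$ or $B$, such that $Z_j-\widehat Z_j\to0$ in probability.
\item[(ii)] If $L=B=0$, then $(Z_1,\dots,Z_4)$ converges in law to a standard Gaussian vector. This remains true given the parity of the number of vertices.
\item[(iii)] Suppose that $L\sqrt s\to\vartheta_1$ and $\sqrt2Bs\to\vartheta_2$. If both limits are finite, then $(Z_1,Z_2)$ converges in law to $(\cN+\vartheta_1,\cN'+\vartheta_2)$. Otherwise $\max(Z_1,Z_2)\to\infty$ in probability.
\end{enumerate}
\end{lemma}

\begin{proof}
\textsc{Multiplicities.} The doublings form a P\'olya urn. So the final multiplicities $t_1,\dots,t_{n-B}$ of the initial edges, with the planted loops listed first, form a uniform composition of $n$. It is independent of $X$ and of the positions of these edges, and
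\begin{equation}\label{eq:tail}
\PP(t_1>j)=\frac{(B)_j}{(n-1)_j}\leq\Big(\frac B{n-1}\Big)^j.
\end{equation}
In particular $\max t_i\leq\kappa^2$ whp, and we work on this event. Put $L^*=\sum_{i\leq L}t_i$ and $\gamma=\frac1n\sum_{i>L}t_i^2$. Using $\sum_it_i^2=n+2B+\sum_i(t_i-1)(t_i-2)$, we get
\begin{equation}\label{eq:gamma}
L^*\geq L,\qquad\EE L^*=\frac{Ln}{n-B},\qquad\gamma=1+\frac{2B}n+\zeta+O\Big(\frac{\kappa^4}{\sqrt n}\Big),
\end{equation}
where $\zeta\geq0$ and $\EE\zeta=O(B^2/n^2)$.

\textsc{Gaussian coupling.} Condition on $X$ and $(t_i)$. Let $\mathcal S$ be the set of cells having an endpoint $u$ with $X_u\leq1/\omega$. An initial edge falls in $\mathcal S$ with probability at most $2\sum_uX_u\ind_{X_u\leq1/\omega}$, a quantity of mean at most $2/\omega$. Sort the initial edges by kind and by multiplicity into at most $2\kappa^2$ groups. In each group, apply the bound $\dtv(\mathrm{Bin}(m,p),\mathrm{Poisson}(mp))\leq p$ to the number of edges falling in $\mathcal S$.

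Up to an error $o(1)$ in total variation, the variables $(A_e)_{e\in\mathcal S}$ are then conditionally independent and compound Poisson, with jumps at most $\kappa^2$. Their means are $(n-L^*)p_e+L^*q_e$ and their variances are $\gamma np_e+q_e\sum_{i\leq L}t_i^2$. By the $L^1$ Berry--Esseen bound \cite{CGS}, each of them is within Wasserstein distance $C\kappa^2$ of a Gaussian variable with the same mean and variance.

There are $O(\kappa^2)$ regular cells, and they satisfy $np_e\geq\omega$, $p_e\leq2/\omega^2$ and $q_e\leq np_e/\sqrt{n\omega}$. By Markov's inequality, we get a coupling with independent standard Gaussian variables $\cN_e$ such that whp, for all regular $e$,
\begin{equation}\label{eq:coupling}
W_e=\sqrt\gamma\,\cN_e+\frac{L^*}{\sqrt n}\ind_{e\text{ is a loop}}+O(\kappa^{-40}).
\end{equation}
In particular all these $W_e$ are $O(\kappa^2)$ whp, so errors $O(\kappa^{-40})$ have a negligible effect on the $Z_j$.

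\textsc{Proof of (ii) and (iii).} Let $Z_j'$ be defined like $Z_j$, with $\cN_e$ in place of $W_e$. Expand a mixed moment of the $Z'_j$ given $X$. Consider a product of terms having $v$ vertices in total, counted with multiplicity. Its mean is zero unless each of its cells is used by at least two terms. In that case it has at most $v/2$ distinct vertices. Since cycles are connected, equality forces the terms to be equal in pairs, with different pairs vertex-disjoint. There are $O(\kappa)$ available vertices and the normalization is of order $\kappa^{-v/2}$, so only these pairings contribute in the limit. By \eqref{eq:counts} and Wick's formula, $(Z'_1,\dots,Z'_4)$ tends to a standard Gaussian vector for almost every $X$. Moreover, \eqref{eq:coupling} gives
\[
Z_1=\sqrt\gamma Z_1'+(1+o(1))L^*\sqrt s+o(1),\qquad Z_2=\gamma Z_2'+(1+o(1))(\gamma-1)\kappa/\sqrt8+o(1)
\]
in probability. With \eqref{eq:gamma}, this proves (iii) and the first part of (ii).

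Whp, no vertex with $X_u\geq\omega/n$ is isolated. The number of vertices then agrees with a function of $X$ and of the counts in cells having an endpoint with $X_u<\omega/n$. These cells belong to $\mathcal S$ and are not regular. The conditional independence above gives the second part of (ii).

\textsc{Proof of (i).} Define $\widehat Z_j$ by replacing $X_u$ with $\deg(u)/2n$ everywhere, including in the definition of regular cells. Given $X$ and $(t_i)$, the degree of $u$ has mean $2nX_u$ and variance at most $4\kappa^2nX_u$. So whp
\[
|\deg(u)-2nX_u|\leq\kappa^2\sqrt{nX_u}\qquad\text{whenever }X_u\geq1/n,
\]
and the other vertices have total degree at most $\kappa$. By \eqref{eq:PD}, whp none of the numbers $\omega X_u$ and $nX_uX_v/\omega$ is within $\kappa^{-10}$ of $1$. On these events the two notions of regular cell coincide, and each regular $W_e$ changes by $O(\kappa^2/\sqrt\omega)$.
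\end{proof}

\subsection{Planted cycles}

Given $X$, consider finite signed measures on multigraphs with labeled vertices. Superposition of graphs induces a commutative product on these measures, and the total mass norm $\|\cdot\|$ is submultiplicative. Let $\delta_e$ be the Dirac mass at a single edge in the cell $e$, and let $\ee=\sum_ep_e\delta_e$. For a measure $\nu$ depending on $X$, let $[\nu]$ be obtained by erasing the labels and averaging over $X$. Then $\|[\nu]\|\leq\EE\|\nu\|$, and $[\ee^n]$ is the law of $\HH_n$.

Let $\xi_1,\dots,\xi_m$ be independent cells with law $p$. The density of $\prod_{i\leq j}(\delta_{e_i}-\ee)\,\ee^{m-j}$ with respect to $\ee^m$ is the $U$-statistic
\begin{equation}\label{eq:Ustat}
\frac1{(m)_j}\sum_{b_1,\dots,b_j\text{ distinct}}\ \prod_{i\leq j}\Big(\frac{\ind_{\xi_{b_i}=e_i}}{p_{e_i}}-1\Big).
\end{equation}
Terms with different index sets are orthogonal, and centering in each variable is a contraction of $L^2$. So, for finitely supported coefficients $c$,
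\begin{equation}\label{eq:L2}
\Big\|\sum_{e_1,\dots,e_j}c(e_1,\dots,e_j)\prod_i(\delta_{e_i}-\ee)\,\ee^{m-j}\Big\|\leq\binom mj^{-1/2}\Big(\sum_{e_1,\dots,e_j}\frac{c(e_1,\dots,e_j)^2}{p_{e_1}\cdots p_{e_j}}\Big)^{1/2},
\end{equation}
and the right-hand side even bounds the $L^2$ norm of the density. Splitting $\ee^m$ into $j$ factors and applying the case $j=1$ to each of them, we also get
\begin{equation}\label{eq:L1}
\Big\|\prod_{i\leq j}(\delta_{e_i}-\ee)\,\ee^m\Big\|\leq C_j\prod_{i\leq j}\min\big(1,(np_{e_i})^{-1/2}\big)\qquad(m\geq n/4).
\end{equation}

For $\rho\vdash r$ and $\tau$ of type $\rho$, define the centered planted cycles
\[
\Delta_\rho=\sum_{u_1,\dots,u_r}\ \prod_{i\leq r}X_{u_i}\,(\delta_{u_iu_{\tau(i)}}-\ee).
\]
Let $U_\rho$ be the density of $\Delta_\rho\ee^{n-r}$ with respect to $\ee^n$.

\begin{lemma}\label{lem:U}
Take $L=B=0$ and fix $\rho\vdash r$. The sequence $s^{-r/2}U_\rho$ is uniformly integrable. In particular, $\EE\|\Delta_\rho\ee^m\|=O(s^{r/2})$ for $m\geq n/4$. Moreover, in probability,
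\[
s^{-j/2}U_{(j)}-\sqrt{a_j}\,Z_j\to0\quad(1\leq j\leq4),\qquad s^{-1}U_{(1,1)}-(Z_1^2-1)\to0 .
\]
\end{lemma}

\begin{proof}
Write $e_i=u_iu_{\tau(i)}$. By \eqref{eq:L1}, the conditional $L^1$ norm of the contribution of one tuple $(u_i)$ is at most $Cn^{-r/2}\prod_i\min(1,nX_{u_i}X_{u_{\tau(i)}})^{1/2}$. The tuples having a cell that is not visible thus contribute at most
\[
Cn^{-r/2}\omega^{-1/4}\Big(\sum_u\min(1,nX_u)^{1/4}\Big)^r,
\]
which has mean $o(s^{r/2})$.

Since $\prod X_{u_i}^2\leq\prod p_{e_i}$, the bound \eqref{eq:L2} shows that any set of $K$ tuples contributes at most $Cn^{-r/2}\sqrt K$ in $L^2$. The mean number of tuples whose cells are all visible is $O(\kappa^r)$. This proves uniform integrability. Among these tuples, on average $O(\kappa^{r-1}\log\kappa)$ have a repeated vertex or a cell that is not regular, so we may discard them too.

For the remaining tuples, put $f_e(\xi)=(\ind_{\xi=e}-p_e)/\sqrt{np_e}$, so that $|f_e|\leq1$ and $\sum_bf_e(\xi_b)=W_e$. With $m=n$, the expression \eqref{eq:Ustat} equals
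\[
\frac{n^r}{(n)_r}\prod_i(np_{e_i})^{-1/2}\sum_{b_1,\dots,b_r\text{ distinct}}\ \prod_if_{e_i}(\xi_{b_i}).
\]
Remove the distinctness constraint by M\"obius inversion. For distinct regular cells we have $n\EE[|f_ef_{e'}|\mid X]\leq3\sqrt{p_ep_{e'}}\leq6/\omega^2$. Also $\sum_bf_e(\xi_b)^2-1$ has $L^2$ norm $O(\omega^{-1/2})$. Hence whp, for all remaining tuples, the last sum is within $O(\kappa^{-30})$ of $W_{e_1}^2-1$ if $\rho=(2)$, and of $\prod_iW_{e_i}$ in the four other cases.

The prefactor $\prod_iX_{u_i}(np_{e_i})^{-1/2}$ equals $n^{-r/2}$ for $\rho=(1),(1,1)$, and $(2n)^{-r/2}$ otherwise. Each term of $Z_1,Z_2,Z_3,Z_4$ comes from $1,2,6,8$ tuples respectively, which gives the constants $a_j$. For $\rho=(1,1)$ we also use that $\sum W_{uu}^2\sim\kappa/2$ in probability, by \eqref{eq:coupling}.
\end{proof}

\subsection{The first Fourier coefficients}

Take $M=2n$ and $l=0$ in Section \ref{sec:fourier}. Then $G$ has the law of $\HH_n$. The variables $g_\rho$ and $R_\mu$ are functions of $G$, since they are invariant under relabeling of $[M]$.

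\begin{lemma}\label{lem:g}
For $\rho\in\{(1),(2),(3),(4),(1,1)\}$ and $r=|\rho|$, we have $\EE|g_\rho-U_\rho|=o(s^{r/2})$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:gauss}(i) and \ref{lem:U}, the sequence $s^{-r/2}U_\rho$ is uniformly integrable and close in probability to a function of $G$. After truncation, this gives $\EE|U_\rho-\EE[U_\rho\mid G]|=o(s^{r/2})$. So it suffices to show that the signed measure $\Psi_\rho(n)=(2n)_r\,g_\rho\cdot[\ee^n]$ satisfies
\begin{equation}\label{eq:goal}
\big\|\Psi_\rho(n)-2^r(n)_r[\Delta_\rho\ee^{n-r}]\big\|=o\big((n\kappa)^{r/2}\big).
\end{equation}

\textsc{An exact expansion.} Freeze $\alpha=(1\,2)(3\,4)\cdots$. Classify the tuples $x$ in the definition of $N_\rho$ by the partial matching $\beta$ of $[r]$ that $\alpha$ induces. If $\beta$ has $t$ pairs, its class contains $2^{r-t}(n)_{r-t}$ tuples. The tuple $x$ is counted when $\sigma(\alpha x_i)=x_{\tau(i)}$ for all $i$, which has probability $1/(2n)_r$.

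These $r$ prescribed arcs form cycles and paths. They correspond to the interior and boundary vertices of the surface obtained by gluing the polygons $\rho$ along $\beta$. Given the arcs, deleting the cycles and contracting the paths leaves a uniform permutation. Let $\Gamma_\beta$ be the graph of this surface. Give its boundary vertices independent labels with law $X$, and give its interior vertices distinct new labels, of $X$-mass zero. We obtain
\[
(2n)_r\,\EE[N_\rho\mid G]\cdot[\ee^n]=\sum_\beta2^{r-t}(n)_{r-t}\Big[\Big\langle\prod_{e\in\Gamma_\beta}\delta_e\Big\rangle\,\ee^{n-r+t}\Big],
\]
where $\langle\cdot\rangle$ is the average over the labels. For a set $F$ of edges of some $\Gamma_\beta$, put
\[
Y_F(n)=(n)_{|F|}\Big[\Big\langle\prod_{e\in F}(\delta_e-\ee)\Big\rangle\,\ee^{n-|F|}\Big].
\]
Write $\delta_e=(\delta_e-\ee)+\ee$, and do the same for the subfamilies of $\rho$. This gives a finite expansion
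\begin{equation}\label{eq:expansion}
\Psi_\rho(n)=\sum_Fc_{\rho,F}(n)Y_F(n),
\end{equation}
where the $c_{\rho,F}$ are polynomials. The only term with $|F|=r$ is $2^r(n)_r[\Delta_\rho\ee^{n-r}]$.

\textsc{Deleting an edge.} We now show that the coefficients can be taken constant. Let $\mathcal D$ be the Markov kernel that deletes a uniform edge. Summing over the deleted edge is a derivation for our product, and it annihilates $\delta_e-\ee$. Hence $\mathcal DY_F(n+1)=Y_F(n)$. We claim that, for large $n$ and our five partitions,
\begin{equation}\label{eq:mart}
\mathcal D\Psi_\rho(n+1)=\Psi_\rho(n)+4\cdot\ind_{\rho=(4)}\Psi_{(1,1)}(n).
\end{equation}

Let $\phi_{n+1}$ be the face permutation with $n+1$ edges. Let $\phi_n$ be the one obtained after erasing $M+1$ and $M+2$ from the cycles of $\sigma$ and $\alpha$. Inserting these two points uniformly into $\sigma$ amounts to multiplying it by $(1+J_{M+2})(1+J_{M+1})/(M+2)_2$, where $J_i=\sum_{j<i}(j\,i)$. The Jucys--Murphy element $J_i$ acts on Young's basis by the content of the box $i$, see \cite{OV}. With the Murnaghan--Nakayama rule, this gives
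\[
\EE[\chi^\lambda(\phi_{n+1})\mid\phi_n]=\sum_{\lambda^-}\pm\frac{(1+c)(1+c')}{(M+2)_2}\chi^{\lambda^-}(\phi_n).
\]
Here $\lambda/\lambda^-$ runs over the removable dominoes, $c$ and $c'$ are the contents of their boxes, and the sign is $+$ for horizontal dominoes and $-$ for vertical ones.

For $\nu\vdash r$, put $S_\nu(n)=(2n)_r\chi^{(2n-r,\nu)}(\phi_n)$. Separating the domino of the first row, we get
\[
\EE[S_\nu(n+1)\mid\phi_n]=S_\nu(n)+\sum_{\nu^-}\pm\,cc'\,S_{\nu^-}(n),
\]
with dominoes and contents now taken in $\nu$. The last sum vanishes for $r\leq2$. By \eqref{eq:frob}, the partition $\rho=(3)$ corresponds to $S_{(3)}-S_{(2,1)}+S_{(1^3)}$, whose drift is $2S_{(1)}-2S_{(1)}=0$. The partition $\rho=(4)$ corresponds to $S_{(4)}-S_{(3,1)}+S_{(2,1,1)}-S_{(1^4)}$, whose drift is
\[
6S_{(2)}-2S_{(1,1)}-2S_{(2)}+6S_{(1,1)}=4\,(2n)_2\,\psi_{(1,1)}(\phi_n).
\]
This proves \eqref{eq:mart}.

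The sequence $\Psi_\rho(n)-4n\ind_{\rho=(4)}\Psi_{(1,1)}(n)$ is thus consistent under $\mathcal D$. Expand it at size $m\geq n$ by \eqref{eq:expansion}, and apply $\mathcal D^{m-n}$. The result is a polynomial in $m$ which is constant for $m\geq n$, so we may evaluate it at $m=0$:
\begin{equation}\label{eq:constant}
\Psi_\rho(n)=\sum_Fc_{\rho,F}(0)Y_F(n)+4n\ind_{\rho=(4)}\Psi_{(1,1)}(n).
\end{equation}

\textsc{The smaller graphs.} We check that $\|Y_F(n)\|=o((n\kappa)^{r/2})$ when $|F|<r$. For $|F|\leq r/2$, the trivial bound $O(n^{|F|})$ is enough. This leaves $(r,|F|)=(3,2)$ and $(4,3)$. Put $y_u=\sqrt nX_u$. There are four cases.
\begin{itemize}
\item \emph{A path with $r-1$ edges.} Use \eqref{eq:L1}, keeping the factor of one edge if $r=3$ and those of the two end edges if $r=4$. Since $\sum_u\sqrt{X_u}$ has finite moments, $\|Y_F\|=O(n^{r/2})$.
\item \emph{A loop with a pendant interior vertex} (a triangle with two sides glued). By \eqref{eq:L1}, $\|Y_F\|\leq Cn^{3/2}\,\EE\sum_u\min(1,y_u)=O(n^{3/2}\kappa)$.
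\item \emph{Two loops joined by an edge} (a square with two opposite sides glued). In \eqref{eq:L1}, bound the factor of the middle edge $uv$ by $(y_uy_v)^{-1/4}$. Then $\|Y_F\|\leq Cn^2\,\EE(\sum_u\min(1,y_u)y_u^{-1/4})^2=O(n^2)$.
\item \emph{A double edge $uv$ with a pendant interior vertex at $u$} (a square with two adjacent sides glued). The labels with $nX_uX_v<1$ have probability $O(\kappa/n)$. For the others, fix $u$ and apply \eqref{eq:L2} to the sum over $v$. This gives at most $C\sqrt K/(nX_u)$, where $K=\#\{v:X_v\geq1/n\}$. At most $K$ values of $u$ occur, so $\|Y_F\|\leq Cn^2(\kappa+\EE K^{3/2})=O(n^2\kappa^{3/2})$.
\end{itemize}
This proves \eqref{eq:goal} for $\rho\neq(4)$. In particular $\|\Psi_{(1,1)}(n)\|=O(n\kappa)$, by Lemma \ref{lem:U}. The last term of \eqref{eq:constant} is then $O(n^2\kappa)$, and \eqref{eq:goal} holds for $\rho=(4)$ as well.
\end{proof}

\section{The total variation distance}\label{sec:proof}

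We now prove Theorem \ref{thm:main}. By passing to subsequences, it is enough to treat the three regimes below. Since $1/n=o(\theta)$, estimate \eqref{eq:GH} allows us to replace $\GG_n^\epsilon$ by $\HH_n^\epsilon$. We write $\cE$ for the event that the number of vertices has parity $\epsilon$. Note that $2\Phi(\theta/2)-1\sim\frac\theta2\EE|\cN|$ as $\theta\to0$.

\subsection{Very few monogons and bigons}

Assume that $\theta\leq n^{-0.495}$. Then Proposition \ref{prop:fourier} applies with $M=2n$, $l=0$ and $\mu=\cP$. The numbers $b_j=(jm_j+1)\eta^j$ satisfy
\[
b_1\leq\kappa^C(\theta+n^{-1/2}),\qquad b_2,b_3,b_4\leq\kappa^C\theta,\qquad b_j\leq\kappa^Cn^{-3/2}\quad(5\leq j<40).
\]
By \eqref{eq:psi}, the term $\rho$ of the expansion has $L^1$ norm $O(\prod_ib_{\rho_i})$ on $\cK$. As $\theta\geq s/\sqrt2$, this is $o(\theta)$ unless $\rho$ is empty or is one of the five partitions of Lemma \ref{lem:g}. Therefore
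\[
\Dist(\cP)=\EE[(2\cdot\ind_\cE-R_\mu)_+]+o(\theta)=2\,\EE[\ind_{\cE\cap\cK}\,S_-]+o(\theta),
\]
where $S_-$ is the negative part of
\[
S=\sum_{j=1}^4\Big(m_j-\frac1j\Big)g_{(j)}+\frac{L^2-3L+1}2\,g_{(1,1)}.
\]
By Lemmas \ref{lem:U} and \ref{lem:g}, the sequence $S/\theta$ is uniformly integrable, and the last term of $S$ has $L^1$ norm $O(s+\theta^2)$.

If $\theta/s\to\infty$, this last term is negligible. Lemma \ref{lem:gauss}(ii) then shows that $S/\theta$ converges in law to $\cN$ given $\cE$, so $\Dist(\cP)\sim\frac\theta2\EE|\cN|$. If $\theta/s\to c<\infty$, then $L=1$ for large $n$ and the term $j=1$ vanishes. Given $\cE$, the variable $S/s$ then converges in law to $c\cN-\frac12(\cN'^2-1)$. This limit is centered, which gives the second assertion of the theorem.

\subsection{Up to the critical window}

Assume that $n^{-0.495}<\theta=O(1)$. Then $\theta^2\sim L^2s+2B^2s^2$, and both errors in Theorem \ref{thm:univ} are $o(\theta)$. So we may replace $\mathbf G_\cP$ by $\HH^\epsilon_{n,L,B}$.

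\paragraph{Discarding high multiplicities.} Put $\oo_j=\sum_eq_e\delta_e^j$ and $\ee_j=\sum_ep_e\delta_e^j$. Given $X$ and the multiplicities, the labeled version of $\HH_{n,L,B}$ has law $\prod_{i\leq L}\oo_{t_i}\prod_{i>L}\ee_{t_i}$. At least $n'=n-L-2B\sim n$ of these factors equal $\ee$. We have
\[
\EE\|(\oo_j-\oo_1\ee^{j-1})\ee^{n'}\|\leq C(j-1)\frac\kappa{\sqrt n},\qquad\EE\|(\ee_j-\ee^j)\ee^{n'}\|\leq Cj^3\frac\kappa n.
\]
The first bound follows from \eqref{eq:L1} by telescoping. For the second, expand $\delta_e^j$ around $\ee$ to second order and average over $e$. The linear term vanishes. The quadratic term is $\binom j2\Delta_{(2)}\ee^{j-2}$, to which Lemma \ref{lem:U} applies. The remainder is $(\delta_e-\ee)^3$ times a positive measure of mass $\binom j3$, and $\EE\sum_ep_e\min(1,(np_e)^{-3/2})=O(\kappa/n)$.

Replace each $\oo_j$ by $\oo_1\ee^{j-1}$, and each $\ee_j$ with $j\geq3$ by $\ee^j$. Then turn factors $\ee^2$ into $\ee_2$ until there are $B$ of them. We arrive at
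\[
\nu=\oo_1^L\,\ee_2^B\,\ee^{n'}=(\ee+\Delta_{(1)})^L(\ee^2+\Delta_{(2)})^B\,\ee^{n'}.
\]
By \eqref{eq:tail}, we have $\EE[t_1-1]=O(B/n)$ and $\EE[t_1^3\ind_{t_1\geq3}]=O(B^2/n^2)$. So the mean total cost of these replacements is $O\big(\frac{B\kappa}n(\frac L{\sqrt n}+\frac Bn)\big)=o(\theta)$. Each parity has probability $1/2$, hence
\begin{equation}\label{eq:Dnu}
\Dist(\cP)=\big\|\ind_\cE\,[\nu-\ee^n]\big\|+o(\theta).
\end{equation}

\paragraph{The case $\theta\to0$.} Telescoping twice and using Lemma \ref{lem:U} for $\rho=(1,1),(2,1),(2,2)$, we get
\[
\EE\big\|\nu-\ee^n-L\Delta_{(1)}\ee^{n-1}-B\Delta_{(2)}\ee^{n-2}\big\|\leq C(L^2s+LBs^{3/2}+B^2s^2)=O(\theta^2).
\]
By Lemmas \ref{lem:gauss}--\ref{lem:g}, it follows that $\Dist(\cP)=\EE[\ind_\cE|Lg_{(1)}+Bg_{(2)}|]+o(\theta)\sim\frac\theta2\EE|\cN|$.

\paragraph{The case $\theta\to\vartheta\in(0,\infty)$.} We may assume that $L\sqrt s\to\vartheta_1$ and $\sqrt2Bs\to\vartheta_2$, with $\vartheta_1^2+\vartheta_2^2=\vartheta^2$. Let $\cV$ be the set of visible cells and let $J=\#\cV$. Modify $\nu$ as follows: when a planted loop or a planted double edge falls outside $\cV$, resample its edges independently from $p(\cdot\mid\cV^c)$. The probability that this changes anything is at most
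\[
L\,\EE q(\cV^c)+B\,\EE p(\cV^c)=O\Big(\frac L{\sqrt{n\omega}}+\frac{B\kappa}{n\omega}\Big)=o(1).
\]
Let $R$ be the density of the modified measure with respect to $\ee^n$.

The centered functions in $L^2(p)$ that are constant outside $\cV$ form a space of dimension $J$. A planted loop now has density $1+f$ with respect to $p$, where $f$ belongs to this space and
\[
1+\|f\|_2^2=\#\{u:uu\in\cV\}+q(\cV^c)^2/p(\cV^c).
\]
The last ratio is at most $1$, because $uv\notin\cV$ whenever $uu,vv\notin\cV$. By \eqref{eq:counts}, we have $\|f\|_2^2\sim\kappa/2$ and $J\sim\kappa^2/4$ almost surely. Choose an orthonormal basis $\varphi_1,\dots,\varphi_J$ of the space with $f=\|f\|_2\varphi_1$. A planted double edge has density $1+\sum_i\varphi_i\otimes\varphi_i$ with respect to $p\otimes p$.

It follows that $R=\sum_{\mathbf i}c_{\mathbf i}U_{\mathbf i}$, where $\mathbf i$ runs over multi-indices. Here $U_{\mathbf i}$ is the $U$-statistic with kernel $\varphi_1^{\otimes i_1}\otimes\dots\otimes\varphi_J^{\otimes i_J}$, and $c_{\mathbf i}$ is the coefficient of $z^{\mathbf i}$ in $(1+\|f\|_2z_1)^L(1+\sum_iz_i^2)^B$. Given $X$, the $U_{\mathbf i}$ are orthogonal, with squared norms $\mathbf i!/(n)_{|\mathbf i|}\leq\mathbf i!/(n')^{|\mathbf i|}$. The $c_{\mathbf i}$ are nonnegative and bounded by the coefficients of $\exp(L\|f\|_2z_1+B\sum_iz_i^2)$. For $a\geq0$ and $0\leq b<1/2$, we have
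\[
\sum_jj!\,\big([z^j]e^{az+bz^2}\big)^2=\frac1\pi\int_{\mathbb C}|e^{az+bz^2}|^2e^{-|z|^2}d^2z=\frac{e^{a^2/(1-2b)}}{\sqrt{1-4b^2}}.
\]
Taking $a=L\|f\|_2/\sqrt{n'}$ and $b=B/n'$, we obtain
\[
\EE[R^2\mid X]\leq(1-4b^2)^{-J/2}e^{a^2/(1-2b)}\longrightarrow e^{\vartheta^2}\qquad\text{almost surely}.
\]
So there are $X$-measurable events $\Omega_n$ with $\PP(\Omega_n)\to1$ and $\EE[R^2\ind_{\Omega_n}]\leq e^{\vartheta^2}+o(1)$. Note that $\EE[R\ind_{\Omega_n^c}]=\PP(\Omega_n^c)$.

Put $Z=(\vartheta_1\widehat Z_1+\vartheta_2\widehat Z_2)/\vartheta$. By Lemma \ref{lem:gauss}, it converges in law to $\cN$ under $\ee^n$, and to $\cN+\vartheta$ under $R\cdot\ee^n$. Thus, for bounded continuous $h$,
\[
\limsup_n\EE\big(R\ind_{\Omega_n}-h(Z)\big)^2\leq e^{\vartheta^2}-2\EE h(\cN+\vartheta)+\EE h(\cN)^2=\EE\big(e^{\vartheta\cN-\vartheta^2/2}-h(\cN)\big)^2 .
\]
The right-hand side can be made arbitrarily small. Then $h(Z)$ approximates $R$ in $L^1$. It also approximates $\EE[R\mid G]$, since $Z$ is a function of $G$. By \eqref{eq:Dnu} and Lemma \ref{lem:gauss}(ii),
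\[
\Dist(\cP)\longrightarrow\frac12\EE\big|e^{\vartheta\cN-\vartheta^2/2}-1\big|=2\Phi(\vartheta/2)-1 .
\]

\subsection{Beyond the window}

Assume that $\theta\to\infty$. We must show that $\Dist(\cP)\to1$. Along a subsequence, one of the following holds.
\begin{itemize}
\item $L/\sqrt n\to\infty$. Revealing the partners of the monogons one by one, we see that the probability that no two of them are paired is at most $\exp(-\binom L2/2n)$. So the gluing is disconnected whp.
\item $B/n\to1$. Removing the bigons as in the proof of Theorem \ref{thm:univ}, we see that the gluing is connected with probability at most $\prod_{j=0}^{B-2}(1-\frac1{2(n-j)-1})\to0$.
\item Condition \eqref{eq:range} holds for some $A$. On $\cA^c$ the gluing is disconnected. Given $\cA$, Theorem \ref{thm:univ} and Lemma \ref{lem:gauss} show that $\max(\widehat Z_1,\widehat Z_2)\to\infty$ in probability.
\end{itemize}
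The graph $\GG_n^\epsilon$ is connected, and its statistics $\widehat Z_1,\widehat Z_2$ are tight. Hence $\Dist(\cP)\to1$ in each case. This completes the proof of Theorem \ref{thm:main}. \qed

\subsection{The simple graph}

\begin{proof}[Proof of Corollary \ref{cor:simple}]
Put $m=n-L-B\sim n$. Doubling edges does not change the simple graph. Each planted loop creates a new vertex with probability at most $1/(2m+1)$, so whp none does. By Theorem \ref{thm:univ} and \eqref{eq:GH}, it is enough to couple $\mathsf{Simp}(\HH_m)$ and $\mathsf{Simp}(\HH_n)$ so that they agree whp. Indeed, the parity is a function of the simple graph, and conditioning on it at most doubles the distance.

The $(j+1)$-st edge falls in an empty cell with probability $\EE\sum_ep_e(1-p_e)^j=O(\log j/j)$. So, at a cost $O(\kappa/\sqrt n)$, we may give $\HH_n$ a $\mathrm{Poisson}(n)$ number of edges. Given the weights $y_u=\sqrt nX_u$, the cells are then occupied independently, with probability $1-e^{-2y_uy_v}$ for $u\neq v$ and $1-e^{-y_u^2}$ for $u=v$. By stick breaking, the weights consist of $y=\sqrt n-V$ and the sequence $VX'$, where $V$ is uniform on $[0,\sqrt n]$ and $X'$ is an independent copy of $X$.

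Do the same for $m$, and couple the two constructions so that $V$ and $X'$ agree whp. Only the first weights $y$ and $y'$ then differ. They tend to infinity and $y/y'\to1$ in probability, so the loop at this vertex is present in both graphs whp. Given $V$, by \eqref{eq:PD}, the mean number of other cells whose states differ is at most
\[
\int_0^\infty\big|e^{-2y'x}-e^{-2yx}\big|\,\frac{dx}x=|\log(y/y')|,
\]
which tends to $0$ in probability.
\end{proof}

\end{document}
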